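# Local clocks must jump: scaling and triangular relations in the 3D Edwards–Anderson model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the consequences of two properties reported in simulations of the aging three-dimensional Edwards–Anderson model. (1) The distribution of local coarse-grained correlations depends only on the global correlation $C$ and on the ratio of the box size to a growing length. (2) Local correlations obey the same hyperbolic triangular relation as the global one. These properties have been read as evidence for smooth, fluctuating reparametrizations of time. We prove that, if they hold asymptotically, they exclude such reparametrizations: either local correlations do not fluctuate at all, or the local clocks jump. We obtain the limiting distribution to first order in $q_{ea}-C$, with explicit error bounds, in terms of a single probability measure. Every such measure is realized by a three-dimensional spin process with a growing length. Whenever fluctuations survive, their variance is linear in $q_{ea}-C$ and their skewness diverges at the plateau. We also give an inequality valid at finite times and box sizes, and extend the exclusion of smooth clocks to other relaxation functions.

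## 1. Introduction

Glasses age at different rates in different places. In a spin glass this is measured by the overlap of two configurations in a box $V_r$ of side $\ell$,

$$C_r(t,t_w)=\ell^{-3}\sum_{i\in V_r}s_i(t)s_i(t_w).\tag{1}$$

An influential explanation of the fluctuations of $C_r$ starts from the asymptotic invariance of the slow dynamics under reparametrizations of time [1–4]. The associated Goldstone modes would be local clocks $h(r,t)$, with

$$C_r(t,t_w)\simeq q\,f\!\left(\frac{h(r,t)}{h(r,t_w)}\right),\qquad 1\ll\ell\ll\xi .\tag{2}$$

Here $q\equiv q_{ea}$ is the plateau value, $\xi$ is the dynamical correlation length, and $f$ is the same function that describes the global correlation.

Jaubert, Chamon, Cugliandolo and Picco [5] tested this picture in the 3D Edwards–Anderson (EA) model. They found $f(x)\simeq1/x$, and a collapse of the probability distribution function (pdf) of $C_r$ at fixed $C$ and $\ell/\xi$. They also found that local correlations at three pairs of times stay close to the global triangular relation, and proposed this as a stringent test of the scenario.

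Later work examined the variances of two-time quantities [6] and refined the triangular test for structural glasses [7, 8]. Avila, Castillo and Parsaeian [8] noted that the local and global functions need not coincide, but identified them for simplicity. The global relation has also been tested in aging experiments [9]. As far as we know, it has not been determined which local statistics are compatible with one relation holding both locally and globally.

In this paper we answer that question near the plateau, and bound the fluctuations at all $C$. We assume only the asymptotic forms of the findings of [5], stated below as (G), (S) and (T). Let $u=\ln(q/C)$. We prove that there is a unique probability measure $\omega$ on $[-1,1]$ such that, for every $u>0$ and every integer $m\ge1$,

$$0\le\big\langle (C_r/q)^m\big\rangle-1+u\int(1+x+\dots+x^{m-1})\,\omega(dx)\le \frac{m^2u^2}{2}.\tag{3}$$

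Moreover,

$$\kappa u-2u^2\le \frac{\mathrm{Var}\,C_r}{q^2}\le\kappa u,\qquad \kappa=\int(1-x)\,\omega(dx).\tag{4}$$

The number $\kappa$ measures the jumps of the local clock and vanishes if the clock is continuous. By (4), *continuous local clocks do not fluctuate at any value of $C$*. Conversely, a collapse of nonzero limiting width at any fixed $\ell/\xi$ requires jumps.

Some related ideas are known. Averaging over regions with different rates broadens a relaxation function [10], and intermittent events have been proposed as the mechanism of aging [11]. A clock performing a random walk, with a variance linear in $\ln(t/t_w)$, was considered in [2]. For a monotone clock with independent increments, the splitting into drift and jumps is the classical Lévy–Khintchine representation [12]. We assume no independence, and we derive monotonicity.

Section 2 defines the model and Section 3 recalls the global relaxation. Section 4 contains the results on local fluctuations and their proofs. Section 5 discusses what they settle and what remains open.

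## 2. The model

The EA model has energy $H=\sum_{\langle ij\rangle}J_{ij}s_is_j$, with Ising spins on the cubic lattice and independent standard Gaussian couplings. It is quenched from infinite temperature and evolves with Metropolis dynamics. The infinite-volume limit is taken first.

Brackets denote the average over couplings, initial conditions and thermal noise. Translation invariance gives the exact sum rule $\langle C_r\rangle=C$, where $C$ is the global correlation. Our arguments use only this sum rule and definition (1). They therefore apply to Ising spins in any dimension and with any dynamics.

## 3. Global self-correlation

Below the plateau, the data of [5] at $T=0.6$ are described by $C\simeq q\,(t_w/t)^{0.14}$ with $q\simeq0.8$. We need only the following form of this law.

**(G)** There is a continuous, increasing and unbounded global clock $\theta(t)$ such that $C(t,t_w)\to qe^{-u}$ when $t_w\to\infty$ and $\theta(t)-\theta(t_w)\to u>0$.

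The fit corresponds to $\theta=0.14\ln t$. For $t_3<t_2<t_1$, (G) gives the hyperbolic case of the triangular relations of Cugliandolo and Kurchan [13],

$$C(t_1,t_3)=C(t_1,t_2)\,C(t_2,t_3)/q .\tag{5}$$

Other relations are considered in Section 4.6.

## 4. Local fluctuations

### 4.1 Time-scaling

The ideal limit of [5] is $t_w\to\infty$, $\ell\to\infty$ and $\ell/\xi\to0$, at fixed differences of $\theta$. When several pairs of times are involved, $\ell$ is small compared with each of their correlation lengths. In this limit the two local properties read as follows.

**(S)** The law of $C_r/q$ converges to a law $\mu_u$ that depends only on $u$.

**(T)** $C_r(t_1,t_3)-C_r(t_1,t_2)C_r(t_2,t_3)/q\to0$ in probability.

Equation (2) with $f(x)=1/x$ implies (T). We do not assume (2), and we allow $C_r$ to be negative.

Since $|C_r|\le1$, the local correlations of any countable family of times converge jointly along a subsequence. We label the times by their clock readings, relative to $\theta(t_w)$, and write $X_{\theta\theta'}$ for the limit of $C_r/q$. For $\theta<\theta'<\theta''$,

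$$X_{\theta\theta''}=X_{\theta\theta'}X_{\theta'\theta''},\qquad \langle X_{\theta\theta'}\rangle=e^{-(\theta'-\theta)} .\tag{6}$$

We shall often divide an interval of length $u$ into $n$ equal steps, with local correlations $x_1,\dots,x_n$. We then write $P_k=x_1\cdots x_k$, $P_0=1$ and $X=P_n$. Each $x_k$ has law $\mu_{u/n}$, but the $x_k$ may depend on one another in any way.

### 4.2 Triangular relations

We first show that local correlations cannot exceed the plateau:

$$|X_{\theta\theta'}|\le1\quad\text{almost surely}.\tag{7}$$

Local correlations are scalar products of unit vectors, namely the configurations of the box divided by $\ell^{3/2}$. Positivity of a Gram matrix survives limits. Thus, for any finite set of times, there are unit vectors $v_\theta$ with $v_\theta\cdot v_{\theta'}=qX_{\theta\theta'}$.

Choose $n$ times just before $\theta$ and $n$ times just after it, all in a window of width $\epsilon$. Let $M_-$ and $M_+$ be the averages of the two groups of vectors, and set $\alpha_\pm=v_\theta\cdot M_\pm/q$. Equation (6) gives

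$$M_-\cdot M_+=q\,\alpha_-\alpha_+,\qquad \langle|M_\pm|^2\rangle\le q+\frac1n ,$$

and shows that $\langle\alpha_\pm\rangle$ and $\langle\alpha_-\alpha_+\rangle$ lie in $[e^{-\epsilon},1]$. Hence

$$q^2\langle(\alpha_+-\alpha_-)^2\rangle\le\langle|M_+-M_-|^2\rangle\le \frac2n+2q\epsilon .$$

Now let $n\to\infty$ and $\epsilon\to0$. The identity

$$(\alpha_+-1)^2+(\alpha_--1)^2=(\alpha_+-\alpha_-)^2+2(\alpha_+\alpha_--\alpha_+-\alpha_-+1)$$

shows that $\alpha_\pm\to1$ in mean square. It follows that $|M_\pm|^2=M_-\cdot M_++M_\pm\cdot(M_\pm-M_\mp)\to q$ in mean.

Repeating the construction around $\theta'>\theta$, we have

$$M_-(\theta)\cdot M_+(\theta')=q\,\alpha_-(\theta)\,X_{\theta\theta'}\,\alpha_+(\theta').$$

The Cauchy–Schwarz inequality then gives (7).

By (6) and (7), $|X_{\theta\theta'}|$ is non-increasing in $\theta'$, so a local clock never runs backwards. In particular, the Gaussian clock of [2] cannot be exact when $f(x)=1/x$.

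We next derive an inequality that requires none of (G), (S) or (T). At any finite times and box size, let $A$, $B$ and $Z$ be the values of $C_r/q$ for the pairs $(t_2,t_3)$, $(t_1,t_2)$ and $(t_1,t_3)$, truncated to $[-1,1]$. Call their means $a$, $b$ and $c$, and suppose $b\ge0$. Then

$$\mathrm{Var}\,Z\le\mathrm{Var}\,A+\langle(1-B)^2\rangle+8\langle|Z-AB|\rangle+4|c-ab| .\tag{8}$$

The last two terms are the violations of the local and global triangular relations.

To prove (8), put $y=1-B\ge0$, $\bar y=1-b\le1$ and $\gamma=\mathrm{Cov}(A,B)$. Squaring $AB-ab=(A-a)-(Ay-a\bar y)$ and averaging gives

$$\langle(AB-ab)^2\rangle=\mathrm{Var}\,A-2\langle(A-a)^2y\rangle+\langle A^2y^2\rangle-a^2\bar y^2+2a(1+\bar y)\gamma .$$

The right side is at most $\mathrm{Var}\,A+\langle y^2\rangle+4|\gamma|$, and $|\gamma|\le|c-ab|+\langle|Z-AB|\rangle$. Finally,

$$\mathrm{Var}\,Z\le\langle(Z-ab)^2\rangle\le\langle(AB-ab)^2\rangle+4\langle|Z-AB|\rangle ,$$

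which proves (8).

In the ideal limit both violations vanish, and (7) makes the truncation irrelevant. Iterating (8) over the $n$ steps yields

$$\mathrm{Var}\,X\le\sum_{k=1}^n\langle(1-x_k)^2\rangle\qquad\text{for every }n.\tag{9}$$

The variance over a finite interval is thus bounded by the quadratic variation of the local decay.

### 4.3 Evolution of the pdf below the plateau

We now construct $\omega$ and prove (3) and (4). For $x\in[-1,1]$ and integer $m\ge1$,

$$0\le1-x^m\le m(1-x).\tag{10}$$

Define $\psi_m(u)=1-\int x^m\mu_u(dx)$. By (10), $0\le\psi_m(u)\le mu$. By (6) and the inequality $(1-A^m)(1-B^m)\ge0$, the function $\psi_m$ is subadditive. Therefore

$$\psi_m(u)\le\lfloor u/\delta\rfloor\,\psi_m(\delta)+m\delta\qquad\text{for all }u,\delta>0 .$$

Letting $\delta\to0$ shows that $\psi_m(\delta)/\delta$ converges to $\Phi(m)=\sup_u\psi_m(u)/u$.

Consider the probability measures

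$$\omega_\delta(dx)=\frac{(1-x)\,\mu_\delta(dx)}{1-e^{-\delta}} .$$

The integral of $1+x+\dots+x^{m-1}$ against $\omega_\delta$ is $\psi_m(\delta)/(1-e^{-\delta})$, so all moments of $\omega_\delta$ converge. Since the support is compact, $\omega_\delta$ converges weakly to a probability measure $\omega$, with

$$\Phi(m)=\int(1+x+\dots+x^{m-1})\,\omega(dx).\tag{11}$$

The error at finite $u$ follows from the telescoping identity

$$\sum_k(1-x_k^m)-(1-X^m)=\sum_k(1-x_k^m)(1-P_{k-1}^m).$$

By (10), the right side lies between zero and $m^2$ times its value at $m=1$. At $m=1$ the mean of the left side is known exactly from (6). It equals $n(1-e^{-u/n})-1+e^{-u}$. Averaging and letting $n\to\infty$, we obtain

$$0\le u\Phi(m)-\psi_m(u)\le m^2\,(u-1+e^{-u})\le \frac{m^2u^2}{2} .$$

This is (3). Its limit as $u\to0$ fixes all moments of $\omega$, so $\omega$ is unique.

Since $\Phi(2)=2-\kappa$, the case $m=2$ gives

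$$\mathrm{Var}\,X\ge1-(2-\kappa)u-e^{-2u}\ge\kappa u-2u^2 .$$

On the other hand,

$$\sum_k\langle(1-x_k)^2\rangle=n(1-e^{-u/n})\int(1-x)\,\omega_{u/n}(dx)\ \longrightarrow\ \kappa u .\tag{12}$$

Together with (9), this completes the proof of (4).

The measure $\omega$ describes how the local correlation decays. On $[-1,1)$, the mean number of steps with $x_k\in dx$ converges to $u\,\nu(dx)$, where

$$\nu(dx)=\frac{\omega(dx)}{1-x}.$$

Thus $\nu$ is the rate of jumps that multiply the local correlation by $x$. The weight $\omega(\{1\})$ is the share of the global decay that occurs gradually. The remaining share, due to jumps, is at least $\kappa/2$.

Suppose now that the limiting local clock is continuous. Precisely, suppose that $\max_k(1-x_k)\to0$ in probability as $n=2^j\to\infty$. The sums $D_n=\sum_k(1-x_k)$ increase under refinement and have mean at most $u$, so their supremum $D_\infty$ is integrable. Since

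$$\sum_k(1-x_k)^2\le D_\infty\max_k(1-x_k),$$

dominated convergence and (12) give $\kappa=0$. By (4), **a continuous local clock gives $C_r=C$ almost surely, at every $C$**. Continuity refers here to the scale of $\theta$. A clock that advances in bursts whose duration in $\theta$ tends to zero counts as jumping.

The result extends to boxes comparable with $\xi$, where the collapse of [5] is measured. Such a box can be tiled, up to a negligible remainder, by boxes with $1\ll\ell'\ll\xi$. Averaging identically distributed variables cannot increase their variance. At any fixed $\ell/\xi$, therefore,

$$\limsup_{t_w\to\infty}\mathrm{Var}\,C_r\le\kappa\,q^2\ln(q/C).\tag{13}$$

A scaling function of nonzero width, at a single value of $C$ and of $\ell/\xi$, is enough to force $\kappa>0$.

If local correlations are non-negative, as in (2), then $\kappa>0$ produces fluctuations at every $C$. Write $X=AB$, where $A$ covers the first $\delta$ of the interval and has mean $a$. Let $\sigma_X$ and $\sigma_A$ be the standard deviations. Equation (6) gives $\mathrm{Cov}(A,B)=0$, and $B\ge X$. Hence

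$$\sigma_X\sigma_A\ge\mathrm{Cov}(X,A)=\langle B(A-a)^2\rangle\ge\langle X(A-a)^2\rangle\ge e^{-u}\sigma_A^2-\sigma_X\sigma_A .$$

Taking $\delta=\min(u,\kappa/4)$ and applying (4) to $A$, we find

$$\mathrm{Var}\,X\ge\tfrac18\,e^{-2u}\,\kappa\,\min(u,\kappa/4).$$

### 4.4 Normal form of the pdfs

Let $\kappa>0$. Linear combinations of (3) give

$$\langle(1-X)^j\rangle=u\int(1-x)^{j-1}\omega(dx)+O(u^2),\qquad j\ge1 .$$

The skewness of the limiting pdf is therefore

$$\mathcal S=-\frac{\int(1-x)^2\,\omega(dx)}{\kappa^{3/2}\,\sqrt u}\,[1+O(u)].\tag{14}$$

The numerator is at least $\kappa^2$, so $\mathcal S\to-\infty$ as $C\to q$. The pdf consists of a peak at $q$ and a tail of fixed shape $\nu$, whose weight grows in proportion to $q-C$. No normal form independent of $C$ can describe it.

Nor can the generalized Gumbel family used in [3, 5], even with a parameter $a$ that depends on $C$. The skewness of that family has modulus

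$$2\,\frac{\sum_{k\ge0}(a+k)^{-3}}{\big[\sum_{k\ge0}(a+k)^{-2}\big]^{3/2}}<2 .$$

The Gumbel fits obtained for $\ell\gtrsim\xi$ thus cannot extend to the ideal limit near the plateau.

### 4.5 Realization with a growing correlation length

Every probability measure $\omega$ on $[-1,1]$ is compatible with (G), (S) and (T). We show this with a three-dimensional spin process modelled on compound Poisson cascades [14].

Let $\xi(\theta)=e^{z\theta}$ with $z>0$. Draw events $(\theta,\mathbf r,x)$ from a Poisson process of intensity $\xi(\theta)^{-3}\,d\theta\,d^3r\,\nu(dx)$. In an event, each spin in the cube of side $\xi(\theta)$ centred at $\mathbf r$ flips independently with probability $(1-x)/2$. In addition, each spin flips on its own at rate $\omega(\{1\})/2$. The total flip rate of a spin is $1/2$ per unit $\theta$, so the process is well defined.

Given the events, the spins are independent. The conditional mean of the overlap at site $i$ over an interval of length $u$ is

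$$X(i)=e^{-\omega(\{1\})u}\prod x ,$$

where the product runs over the events in that interval that cover $i$. The conditional variance of $C_r$ is at most $\ell^{-3}$, so $C_r$ may be replaced by the box average of $X(i)$. The Poisson formula gives

$$\langle X(i)^m\rangle=e^{-u\Phi(m)},\tag{15}$$

with $\Phi$ as in (11). Since $\Phi(1)=1$, (G) holds with $q=1$.

The Poisson process is invariant under $\theta\to\theta+\theta_0$, $\mathbf r\to e^{z\theta_0}\mathbf r$. Hence the limiting law of $C_r$ depends only on $C$ and $\ell/\xi$.

Next, $|X(i)-X(j)|$ is at most the sum of $1-x$ over the events that cover exactly one of the two sites. The mean of this sum is $O(u|i-j|/\xi)$. For $\ell\ll\xi$ the box average therefore reduces to $X(i)$, which is exactly multiplicative. This proves (S) and (T), and (15) identifies the measure as $\omega$.

Any plateau $q<1$ is obtained by multiplying each spin by an independent, rapidly refreshed sign of mean $\sqrt q$.

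These processes are kinematic constructions and do not obey detailed balance. They show that the three hypotheses place no restriction on $\omega$. Their variance is $e^{-2u}(e^{\kappa u}-1)$, so the lower bound in (4) is attained to order $u^2$ when $\kappa=2$.

That case, $\omega=\delta_{-1}$, corresponds to coarsening between two states related by spin reversal. In any such picture $X_{\theta\theta'}=\varepsilon_\theta\varepsilon_{\theta'}$ with $\varepsilon=\pm1$, and (T) holds identically. The local hyperbolic relation therefore does not by itself distinguish reparametrizations from domain growth.

### 4.6 Other scaling functions

One might try to save continuous clocks by letting the local function differ from the global one, or by changing the global law. We examine both options.

*A different local function.* Keep (G), but let $X=g_r(Y)$, where $Y$ is the increment of a continuous increasing local clock. Suppose that $g_r$ is continuous, decreasing and log-convex, with $g_r(0)=1$. It may vary from box to box. This class contains all mixtures of exponentials, including stretched exponentials. Log-convexity gives $X\ge\prod_kx_k$.

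For $y\ge 0$ we have $0\le e^{-y}-1+y\le y^2/2$. Consequently

$$\Big|\prod_kx_k-e^{-D_n}\Big|\le\tfrac12D_n\max_k(1-x_k).$$

Since $\langle D_n\rangle\le u$, the right side tends to zero in probability. The left side is bounded, so it tends to zero in mean. Jensen's inequality then gives

$$e^{-u}=\langle X\rangle\ge\Big\langle\prod_kx_k\Big\rangle=\langle e^{-D_n}\rangle+o(1)\ge e^{-u}+o(1).$$

Both inequalities are asymptotically equalities. Strict convexity of the exponential forces $D_n\to u$ in probability, and hence $X=e^{-u}$. Once again there are no fluctuations.

Log-convexity cannot simply be dropped. Take $g_r(y)=\max(1-y,0)$ and a constant local rate $1/s$, where $s$ has density $se^{-s}$. Then $\langle X\rangle=e^{-u}$, although the clocks are smooth and fluctuate. The local triangular relation is, however, no longer (5).

*A different global function.* Write $g(y)=f(e^y)$, and assume (2) with an increasing local clock. The sum rule becomes

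$$\langle g(Y)\rangle=g(u),\tag{16}$$

where $Y$ is the increment of $\ln h(r,t)$ while the global clock advances by $u$.

Suppose first that $g$ is strictly convex and decreasing, with finite initial slope. Rescale both clocks so that $g'(0)=-1$. If the local clock is continuous, the largest of its $n$ increments $y_k$ tends to zero, and $\sum_k[1-g(y_k)]\to Y$. By (16) this sum has mean at most $u$. Fatou's lemma gives $\langle Y\rangle\le u$, and so

$$g(u)=\langle g(Y)\rangle\ge g(\langle Y\rangle)\ge g(u).$$

Strict convexity forces $Y=u$. Continuous clocks cannot fluctuate for any such $f$.

Suppose instead that the initial slope is infinite, with

$$g(y)=1-g_1y^\beta+g_2y^{\beta'}+o(y^{\beta'}),\qquad 0<\beta<1,\quad\beta'>\beta,\quad g_1,g_2>0 .$$

Let the local clock have a continuous rate $w(\theta)$, confined between two positive constants. Denote the average over $[\theta,\theta+\delta]$ by a bar. Equation (16) reads

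$$g_1\big(\langle\bar w^{\beta}\rangle-1\big)=g_2\,\delta^{\beta'-\beta}\big(\langle\bar w^{\beta'}\rangle-1\big)+o(\delta^{\beta'-\beta}).$$

Letting $\delta\to0$ gives $\langle w(\theta)^\beta\rangle=1$ for all $\theta$. The left side is therefore $g_1\langle\bar w^\beta-\overline{w^\beta}\rangle$. By Taylor's formula, it lies between two positive multiples of $\langle\overline{(w-\bar w)^2}\rangle$.

If $w(\theta)$ fluctuates, Jensen's inequality gives $\langle w(\theta)^{\beta'}\rangle>1$. It follows that

$$\big\langle\overline{(w-\bar w)^2}\big\rangle\asymp\delta^{\beta'-\beta}.\tag{17}$$

For a stretched exponential $\beta'=2\beta$, so a fluctuating rate must be rough, with Hurst exponent $\beta/2<1/2$. A rate that is differentiable in mean square would make the left side of (17) $O(\delta^2)$, and is excluded.

## 5. Conclusions

The scaling of the pdfs and the local triangular relation, together with the global relaxation measured in the 3D EA model, leave two possibilities:

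- If $\kappa=0$, the pdf of $C_r$ shrinks to a point at every fixed $\ell/\xi$.
- If $\kappa>0$, boxes with $1\ll\ell\ll\xi$ decorrelate through sudden events at a finite rate. Near the plateau the variance is $\kappa q(q-C)$ to leading order, and the skewness diverges.

Continuous local clocks with finite fluctuations, the usual reading of (2), belong to neither case.

We have not proved that (G), (S) and (T) hold in the EA model, and we have not determined its measure $\omega$. Our results do not contradict the invariance of the dynamical action. They also leave room for reparametrization modes that dominate the fluctuations while their amplitude tends to zero. An algebraic decay of connected correlations at distances below $\xi$, as reported by the Janus collaboration [15], would point to $\kappa=0$. The collapse at fixed $\ell/\xi$ would then require a rescaling of the width.

The two cases can be separated by measuring the slope of $\mathrm{Var}\,C_r$ at the plateau as $\xi$ grows. Inequality (8) applies directly to finite-time data. It gives a lower bound on the combined violation of the local and global triangular relations from the measured pdfs alone.
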